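\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{Conj}{Conjecture}
\newtheorem{Lemm}{Lemma}
\newtheorem{Coro}{Corollary}
\newtheorem{Propo}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bH}{\overline{\mathbb{H}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Convolution powers of HCM densities]{Convolution powers of hyperbolically completely monotone densities}
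\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperbolic complete monotonicity (HCM) is preserved by products and quotients of independent random variables, but not by sums. We prove that it is preserved by all convolution powers on a large class of densities, which contains that of a squared Cauchy variable multiplied by an arbitrary HCM variable. We deduce a condition on the Thorin measure under which a generalized Gamma convolution is HCM. This gives an infinite-dimensional family of HCM convolution semigroups and contains, as the case of a pure power, the theorem of Bosch and Simon on positive stable densities. For the beta prime distribution with parameters $a\ge 1/2$ and $b>0$, all convolution powers are HCM if and only if $a+b\le 1$.
\end{abstract}

\maketitle

\section{Introduction}

A function $f:(0,\infty)\to(0,\infty)$ is hyperbolically completely monotone (HCM) if, for every $u>0$, the product $f(uv)f(u/v)$ is a completely monotone function of $v+1/v$. A positive random variable is called HCM when it has such a density. The basic examples are the gamma variable $\G_a$ and the beta prime variable $\B'_{a,b}=\G_a/\G_b$, with respective densities
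$$\frac{x^{a-1}e^{-x}}{\Gamma(a)}\qquad\mbox{and}\qquad f_{a,b}(x)\,=\,\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\,\frac{x^{a-1}}{(1+x)^{a+b}}\cdot$$
Variables appearing in a product, a quotient or a sum are always taken independent.

This notion grew out of Thorin's work on the Pareto and lognormal laws, and its theory is due to Bondesson \cite{Bond}. The main theorem is that an HCM variable $X$ is a generalized Gamma convolution (GGC), which means that
$$\esp[e^{-zX}]\;=\;\exp\left(-\delta z-\int_0^\infty\log(1+z/y)\,U(dy)\right)$$
for some $\delta\ge0$ and some positive measure $U$, called the Thorin measure. In particular $X$ is self-decomposable, a fact obtained for $\B'_{a,b}$ by another method in \cite{IK}. The strength of the HCM property lies in its stability under products, quotients and powers of order $|q|\ge1$. The larger class of GGC's is stable under sums and under products \cite{Bond15}, and we refer to \cite{K,WY} for recent work on its further closure properties, but it is not stable under inversion.

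The operation which the HCM class lacks is addition. For instance, an HCM density has no zero off the negative half-line, whereas the density $2(e^{-x}-e^{-2x})$ of a sum of two exponential variables vanishes at $2\ii\pi$. The difficulty is that the HCM property is read on the density, while sums are read on the Laplace transform. The positive results we are aware of all rest on an explicit formula for the density or for its Mellin transform. The best known concerns the positive $\alpha$-stable law, which Bondesson conjectured to be HCM if and only if $\alpha\le1/2$. The necessity is in \cite{S}, a partial result is in \cite{JS}, and the conjecture was proved by Bosch and Simon \cite{BS} through an infinite product factorization.

The starting point of this paper is the study by Ferreira and Simon \cite{FS} of the sum of two copies of $\B'_{a,b}$. They express its density with a Gauss hypergeometric function and find identities in law for $b=1/2$, and for $b<1/2$ on the two lines $a=1/2$ and $a+b=1$. For $b=1/2$ their density is proportional to $x^{2a-1}(x+1)^{-1/2}(x+2)^{-2a}$, which is visibly HCM. We show that this is an instance of a general phenomenon, which holds for any number of summands and needs no explicit formula. We write $\cL\rho(x)=\int_0^\infty e^{-xy}\rho(y)\,dy$, and $f^{*n}$ for the $n$-th convolution power of $f$ on $(0,\infty)$.

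\begin{TheoA}
Let $a\ge1/2$, let $\rho$ be a non-increasing {\em HCM} function, and set
$$f(x)\;=\;x^{a-1}\,\cL\rho(x).$$
Assume that $\rho$ and $f$ are integrable at zero. Then $f^{*n}$ is {\em HCM} for every $n\ge1$.
\end{TheoA}

In probabilistic terms, if $Y$ has an HCM density $h$ such that $y^ah(y)$ is non-increasing for some $a\ge1/2$, then every sum of independent copies of $\G_a/Y$ is HCM. This applies to $Y=\G_{1-a}/W$, where $a\in[1/2,1)$ and $W$ is \emph{any} HCM variable. With $a=1/2$ we see that
$$C_1^2W_1\,+\,\cdots\,+\,C_n^2W_n$$
is HCM when the $C_i$ are standard Cauchy and the $W_i$ are copies of $W$. Consequently all powers of order $|q|\ge1$ of this sum, and its reciprocal in particular, are self-decomposable. Neither the bound $a\ge1/2$ nor the monotonicity of $\rho$ can be relaxed, see Remark \ref{Sharp}.

Our second result goes in the direction opposite to Bondesson's theorem: it recognizes the HCM property on the Thorin measure.

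\begin{TheoB}
Let $\{X_t,\,t\ge0\}$ be a subordinator such that
$$\esp[e^{-zX_t}]\;=\;\exp\left(-t\int_0^\infty\log(1+z/y)\,u(y)\,dy\right).$$
Assume that $u$ is {\em HCM} and that, for some $a\ge1/2$, the function $y^au(y)$ is non-increasing and the function $y^{1+a}u(y)$ is non-decreasing. Then $X_t$ is {\em HCM} for every $t>0$.
\end{TheoB}

The choice $u(y)=y^{\alpha-1}$ with $\alpha\le1/2$ gives back the theorem of \cite{BS}, with a different proof, and the choice $\alpha>1/2$ shows that the constant $1/2$ is optimal. Theorem B allows one to multiply this power by any non-increasing HCM function $g$ such that $yg(y)$ is non-decreasing, as long as the result is a Thorin density. For example, the subordinators with L\'evy density $x^{-1}\Psi(\alpha,\alpha+1-\gamma,x)$, where $\Psi$ is Tricomi's function, $0<\alpha\le1/2$ and $0\le\gamma\le1$, are HCM at all times.

We then return to the beta prime distribution, where a second threshold appears.

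\begin{TheoC}
Let $a,b>0$.

{\em (a)} The density $f_{a,b}^{*2}$ is {\em HCM} if and only if $b\le1/2$.

{\em (b)} If $a\ge1/2$ and $a+b\le1$, then $f_{a,b}^{*n}$ is {\em HCM} for every $n\ge1$.

{\em (c)} If $b>1/2$ or $a+b>1$, then $f_{a,b}^{*n}$ is {\em HCM} for finitely many $n$ only.
\end{TheoC}

Thus, for $a\ge1/2$, all convolution powers are HCM if and only if $a+b\le1$. For a Pareto law ($a=1$) of index $b\le1/2$, the property holds for two summands and is lost for many. Theorem C does not cover the square $\{a<1/2,\ b\le1/2\}$ when $n\ge3$. There we only obtain the weaker property that the logarithm of the sum has a log-concave density. It follows from a general closure result given in Section \ref{Misc}.

The proof of Theorem A writes $f$ as a mixture of gamma densities and splits the convolution integral according to the smallest rate. This yields a recursion on functions of two variables. We show that the recursion preserves the property that both logarithmic derivatives have a non-negative imaginary part on the product of two upper half-planes. The tool is an averaging principle for certain complex weights, which is proved by integrating along a geodesic.

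\section{Preliminaries}

Set $\HH=\{\im z>0\}$ and $\DD=\mathbb{C}\setminus(-\infty,0]$. A Stieltjes function is a function of the form
$$g(z)\;=\;\delta+\int_{[0,\infty)}\frac{U(du)}{z+u}$$
with $\delta\ge0$ and $U$ a positive measure. Equivalently, $g$ is holomorphic on $\DD$, non-negative on $(0,\infty)$, and $\im g\le0$ on $\HH$. Another equivalent condition is obtained on replacing the last inequality by $\im(zg(z))\ge0$, see Chapters 6 and 7 in \cite{SSV}. We will use the following facts from Chapter 5 in \cite{Bond}.

\begin{itemize}
\item A positive function $f$ is HCM if and only if it has a zero-free holomorphic extension to $\DD$ such that $\im(zf'(z)/f(z))\le0$ on $\HH$. In this case $\log f(e^u)$ is concave in $u$.
\item The class of HCM functions is stable under products, multiplication by real powers of $x$, the substitution $x\mapsto1/x$, and positive finite pointwise limits.
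\item A non-degenerate law on $(0,\infty)$ which is a weak limit of HCM laws is HCM.
\end{itemize}

It follows from the first fact that \emph{$\rho$ is non-increasing and {\em HCM} if and only if $-\rho'/\rho$ is a Stieltjes function}. We call \emph{elementary} a function $C\prod_{j=1}^m(y+u_j)^{-c_j}$ with $C,u_j,c_j>0$, and we call $\sum c_j$ its degree.

\begin{Lemm}
\label{Approx}
Let $\rho$ be non-increasing and {\em HCM}, and let $K>0$. Then $\rho$ is the increasing limit, as $\eps\downarrow0$, of functions $\rho_\eps$, each of which is a pointwise limit of elementary functions of degree at least $K$ that are bounded by $C_\eps(1+y)^{-K}$.
\end{Lemm}

\begin{proof}
Take $\rho_\eps(y)=e^{-\eps y}\rho(y+\eps)$. Integrating the Stieltjes representation gives
$$\rho_\eps(y)\;=\;\rho(\eps)\exp\left(-\delta y-\int\log(1+y/u)\,U(du)\right)$$
with $\delta\ge\eps$ and $U$ carried by $[\eps,\infty)$. Approximate $U$ by finitely supported measures, and $e^{-\delta y}$ by $(1+\delta y/k)^{-k}$, which is at most $(1+\delta y/K)^{-K}$ for $k\ge K$.
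\end{proof}

The next lemma says that certain complex weights on the half-line average functions with values in $\bH$ as a probability measure would. The idea of integrating along the preimage of a straight segment is that of the Noshiro--Warschawski univalence criterion, see Chapter 2 in \cite{Du}.

\begin{Lemm}
\label{Average}
Let $\alpha,\eps>0$. Let $w$ be holomorphic near $\bH$ and zero-free on $\bH$, with
$$\im(w'/w)\ge0\ \mbox{ on }\rl\qquad\mbox{and}\qquad w(t)=O(|t|^{-\alpha-\eps})\ \mbox{ as $t\to\infty$ in $\bH$}.$$
Set $I(\varphi)=\int_0^\infty\varphi(t)\,w(t)\,t^{\alpha-1}dt$. Then $I(1)\neq0$, and
$$\im\big(I(\varphi)/I(1)\big)\;\ge\;0$$
for every $\varphi$ holomorphic near $\bH$ such that $\im\varphi\ge0$ on $\bH$ and $I(\varphi)$ converges absolutely.
\end{Lemm}

\begin{proof}
On the strip $S=\{0\le\im\zeta\le\pi\}$, the function $g(\zeta)=e^{\alpha\zeta}w(e^\zeta)$ has no zero and decays exponentially at both ends. Let $G$ be a primitive of $g$. It is a local isometry from the metric $|g(\zeta)|\,|d\zeta|$ to the Euclidean one. On $\partial S$ the derivative of $\arg g$ with respect to $\re\zeta$ equals $t\,\im(w'/w)(t)$ with $t=e^\zeta$. This is non-negative on the lower side and non-positive on the upper side. Hence the image under $G$ of each side, run with $S$ on its left, has non-negative curvature. Therefore every point of $S$ has arbitrarily small neighbourhoods in $S$ which $G$ maps bijectively onto convex sets.

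Let $R\ge1$. Among the curves joining the two vertical sides of the rectangle $S\cap\{|\re\zeta|\le R\}$ inside this rectangle there is, by compactness, a curve $\gamma_R$ of minimal length $\ell_R$ for the above metric. Clearly $\ell_R\ge\ell_1>0$. The curve $\gamma_R$ meets the vertical sides only at its ends. Near each of its other points, minimality and convexity force $G\circ\gamma_R$ to be a straight segment. Thus $g(\zeta)\,d\zeta$ has a constant argument along $\gamma_R$.

Suppose first that $\varphi$ is bounded and that $\im\varphi\ge\delta>0$ on $\bH$. Then
$$\left|\int_{\gamma_R}\varphi(e^\zeta)\,g(\zeta)\,d\zeta\right|\;\ge\;\delta\,\ell_R\;\ge\;\delta\,\ell_1.$$
By Cauchy's theorem the integral tends to $I(\varphi)$ as $R\to\infty$, so that $I(\varphi)\ne0$. Taking $\varphi=\ii$ gives $I(1)\ne0$. If $\varphi$ is bounded with $\im\varphi\ge0$, and if $c=I(\varphi)/I(1)$ had a negative imaginary part, then $I(\varphi-c)=0$ would contradict what we have just proved. In the general case we apply this to $\varphi/(1-\ii\eta\varphi)$ with $\eta>0$. This function has a non-negative imaginary part and is bounded by $\min(|\varphi|,1/\eta)$, and we let $\eta\downarrow0$ by dominated convergence.
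\end{proof}

Here is a first consequence, on fractional integrals. It is in the spirit of the closure properties in Chapters 5 and 6 of \cite{Bond}, and we include the proof for completeness.

\begin{Coro}
\label{Frac}
Let $\alpha>0$.

{\em (a)} If $\Lambda$ is non-increasing and {\em HCM}, then so is $W(s)=\int_0^\infty t^{\alpha-1}\Lambda(s+t)\,dt$, provided that this integral is finite.

{\em (b)} If $u$ is {\em HCM} and integrable at zero, and if $y^{1+\alpha}u(y)$ is non-decreasing, then the function $y\mapsto\int_0^y(y-v)^{\alpha-1}u(v)\,dv$ is {\em HCM}.
\end{Coro}

\begin{proof}
(a) By Lemma \ref{Approx} we may assume that $\Lambda$ is elementary of degree greater than $\alpha$. Then $W$ is holomorphic on $\DD$. For $s\in\HH$, Lemma \ref{Average} with $w(t)=\Lambda(s+t)$ and $\varphi=w'/w$ gives $W(s)\neq0$ and $\im(W'/W)(s)\ge0$. Hence $-W'/W$ is a Stieltjes function.

(b) The substitution $y=1/s$, $v=1/(s+t)$ turns the integral into $s^{1-\alpha}W(s)$, where $\Lambda(s)=s^{-1-\alpha}u(1/s)$ is non-increasing and HCM.
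\end{proof}

\section{Proof of Theorem A}

Until the last paragraph of this section, $\rho$ is elementary of degree $c>1$ and $a\ge1/2$.

\subsection{A recursion}

For $s,t,y>0$ and $n\ge1$, set
$$r_y(t)=\int_0^\infty e^{-tu}\rho(y+u)\,du,\qquad f_y(t)=t^{a-1}r_y(t),\qquad\Phi_n(s,y)=s^{a-2}f_y^{*n}(1/s).$$
We introduce two operators on functions of two variables:
$$\cT\Phi(s,y)=\int_0^\infty t^{a-1}(s+t)^{1-2a}\,\Phi(s+t,y)\,dt,\qquad\cS\Theta(s,y)=\int_0^\infty e^{-\eta}\,\Theta(s,y+\eta s)\,d\eta.$$

\begin{Lemm}
\label{Rec}
One has $\Phi_n=\cS\Theta_n$ for every $n\ge1$, where
$$\Theta_1(s,y)=\rho(y)\qquad\mbox{and}\qquad\Theta_n(s,y)=n\,\rho(y)\,\cT\Phi_{n-1}(s,y)\quad\mbox{for }n\ge2.$$
\end{Lemm}

\begin{proof}
The case $n=1$ is the substitution $u=\eta s$. Let $n\ge2$. We write $\prod_ir_y(t_i)$ as an integral over $(u_1,\ldots,u_n)$ and split it according to the index $i$ and the value $u$ of the smallest coordinate, as one does for exponential order statistics. This gives
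$$\prod_{i=1}^nr_y(t_i)\;=\;\sum_{i=1}^n\int_0^\infty e^{-u(t_1+\cdots+t_n)}\rho(y+u)\prod_{j\neq i}r_{y+u}(t_j)\,du.$$
Multiplying by $\prod t_i^{a-1}$ and integrating over $\{t_1+\cdots+t_n=x\}$, we get
$$f_y^{*n}(x)\;=\;n\int_0^\infty e^{-ux}\rho(y+u)\left(\int_0^x(x-v)^{a-1}f_{y+u}^{*(n-1)}(v)\,dv\right)du.$$
With $x=1/s$ and $v=1/(s+t)$, the inner integral becomes $s^{1-a}\,\cT\Phi_{n-1}(s,y+u)$. It remains to set $u=\eta s$.
\end{proof}

Since $1-2a\le0$, the recursion shows that $\Phi_n$ is non-increasing in each variable on $(0,\infty)^2$.

\subsection{Analytic continuation}

For $|\theta|\le\pi/2$, let $\Pi_\theta=\{\re(e^{-\ii\theta}z)>0\}$. This half-plane is contained in $\DD$ and its closure contains $[0,\infty)$. Let $\Omega$ be the union of the sets $\Pi_\theta\times\Pi_\theta$. It is open, and it contains $\HH^2$ and $\DD\times(0,\infty)$.

\begin{Lemm}
\label{Bounds}
The formulas of Lemma \ref{Rec} define holomorphic functions on $\Omega$. For $|\theta|\le\pi/2$ and $\delta>0$, there is a constant $C=C(n,\delta)$ such that
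$$|\Theta_n(s,y)|\le C\,|s|^{-(n-1)a}(1+|y|)^{-c}\qquad\mbox{and}\qquad|\Phi_n(s,y)|\le C\,|s|^{-1-(n-1)a}$$
whenever $s\in\Pi_\theta$ and $\re(e^{-\ii\theta}y)\ge\delta$.
\end{Lemm}

\begin{proof}
On this set every factor $y+u_j$ of $\rho$ has modulus at least $\delta$, which gives the bound for $\Theta_1$. The bound for $\Theta_n$ implies that for $\Phi_n$, because $\re(e^{-\ii\theta}(y+\eta s))\ge\delta$ and
$$\int_0^\infty(1+|y+\eta s|)^{-c}\,d\eta\;\le\;\frac1{|s|}\int_\rl(1+|v|)^{-c}\,dv.$$
Assume the bound for $\Phi_n$, and set $m=1+(n-1)a$. The integrand in $\cT\Phi_n$ is $O(|t|^{-a-m})$ as $t\to\infty$ in the closure of $\Pi_\theta$, and $a+m>1$. Hence the integral converges, and the contour can be rotated to $t=e^{\ii\theta}v$ with $v>0$. There $|s+t|^2\ge|s|^2+v^2$, whence $|\cT\Phi_n(s,y)|\le C|s|^{1-a-m}=C|s|^{-na}$. This is the bound for $\Theta_{n+1}$. All the integrals converge locally uniformly on $\Pi_\theta\times\Pi_\theta$, and they do not depend on $\theta$.
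\end{proof}

\subsection{A half-plane property}

Let $\cP$ be the class of zero-free holomorphic functions $\Phi$ on $\HH^2$ such that
$$\im\,(\partial_s\Phi/\Phi)\ge0\qquad\mbox{and}\qquad\im\,(\partial_y\Phi/\Phi)\ge0.$$
This class is stable under products and contains $\rho(y)$. It also contains $s^{1-2a}$, and this is where the condition $a\ge1/2$ is essential.

\begin{Lemm}
\label{StepT}
If $\Phi_n\in\cP$, then $\Theta_{n+1}\in\cP$.
\end{Lemm}

\begin{proof}
The function $F(s,y)=s^{1-2a}\Phi_n(s,y)$ is in $\cP$. Fix $(s,y)\in\HH^2$ and set $w(t)=F(s+t,y)$. By Lemma \ref{Bounds} one has $w(t)=O(|t|^{-2a})$ in $\bH$, so that Lemma \ref{Average} applies with $\alpha=a$. It gives $\cT\Phi_n(s,y)=I(1)\ne0$. By Cauchy's estimates we may differentiate under the integral. The two partial derivatives of $\cT\Phi_n$ are then equal to $I(\varphi)$ with $\varphi(t)=(\partial_sF/F)(s+t,y)$ and $\varphi(t)=(\partial_yF/F)(s+t,y)$ respectively. Hence $\cT\Phi_n\in\cP$, and $\Theta_{n+1}\in\cP$ as well.
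\end{proof}

The second step is a two-variable relative of Bondesson's theorem \cite{Bond15} on products of GGC's, with one exponential factor.

\begin{Lemm}
\label{StepS}
If $\Theta_n\in\cP$, then $\Phi_n\in\cP$.
\end{Lemm}

\begin{proof}
Write $\Theta=\Theta_n$. Setting $u=\eta s$ and rotating the contour, we have on $\HH^2$
\begin{equation}
\label{Rot}
\Phi_n(s,y)\;=\;\frac1s\int_0^{\ii\infty}\Theta(s,y+u)\,e^{-u/s}\,du.
\end{equation}
Fix $(s,y)\in\HH^2$ and set $w(u)=\Theta(s,y+u)$. Consider the three functions
$$\varphi_1(u)=(\partial_s\Theta/\Theta)(s,y+u),\qquad\varphi_2(u)=(\partial_y\Theta/\Theta)(s,y+u),\qquad\varphi_3(u)=u.$$
Their imaginary parts are non-negative on $\bH$. By Lemma \ref{Bounds} and Cauchy's estimates, $w$ is bounded and $\varphi_jw=O(1+|u|)$ on $\bH$. For a new variable $\lambda$ with $\im\lambda<0$, put
$$L(\lambda)=\int_0^{\ii\infty}w(u)\,e^{-\lambda u}\,du,\qquad L_j(\lambda)=\int_0^{\ii\infty}\varphi_j(u)\,w(u)\,e^{-\lambda u}\,du.$$
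As $\lambda\to\infty$ along the negative imaginary axis,
\begin{equation}
\label{Watson}
\lambda L(\lambda)\to w(0)\neq0\qquad\mbox{and}\qquad\lambda^2L_3(\lambda)\to w(0).
\end{equation}

We claim that $L$ has no zero and that $g_j=L_j/L$ satisfies $\im g_j\ge0$ on the lower half-plane. To see this, replace $e^{-\lambda u}$ by $(1+\lambda u/N)^{-N}$ for an integer $N\ge3$. The logarithmic derivative of this factor is $-N/(u+N/\lambda)$, and its imaginary part is positive on $\bH$ because $1/\lambda\in\HH$. The contour can now be rotated to $(0,\infty)$, and Lemma \ref{Average} with $\alpha=1$ gives the claim for the modified integrals. For $u=\ii v$ one has
$$|1+\lambda u/N|^{-N}\;\le\;(1+v\,|\im\lambda|/3)^{-3},$$
so that the modified integrals converge to $L$ and $L_j$, locally uniformly in $\lambda$. The claim follows from Hurwitz's theorem, since $L\not\equiv0$ by \eqref{Watson}.

We now differentiate \eqref{Rot}. With $\lambda=1/s$, we obtain $\Phi_n(s,y)=\lambda L(\lambda)\neq0$ and
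$$\frac{\partial_y\Phi_n}{\Phi_n}(s,y)=g_2(\lambda),\qquad\frac{\partial_s\Phi_n}{\Phi_n}(s,y)=g_1(\lambda)+\big(\lambda^2g_3(\lambda)-\lambda\big).$$
Only the last bracket remains to be examined. The function $g_3$ maps the lower half-plane into $\bH$, and $\lambda g_3(\lambda)\to1$ along the negative imaginary axis by \eqref{Watson}. By Nevanlinna's theorem there is a probability measure $\mu$ on $\rl$ such that $g_3(\lambda)=\int(\lambda-x)^{-1}\mu(dx)$. At $\lambda=1/s$ this gives
$$\im\big(\lambda^2g_3(\lambda)-\lambda\big)\;=\;\im\int_\rl\frac{x}{1-xs}\,\mu(dx)\;=\;\int_\rl\frac{x^2\,\im s}{|1-xs|^2}\,\mu(dx)\;\ge\;0.\qedhere$$
\end{proof}

\subsection{End of the proof}

Since $\Theta_1\in\cP$, Lemmas \ref{StepT} and \ref{StepS} show that $\Phi_n\in\cP$ for every $n$. Fix $y>0$. The function $\Phi_n(\cdot,y)$ is holomorphic on $\DD$, and positive and non-increasing on $(0,\infty)$. On $\HH$ it is the locally uniform limit of $\Phi_n(\cdot,y+\ii\eps)$ as $\eps\downarrow0$. By Hurwitz's theorem it has no zero there, and $-\partial_s\log\Phi_n(\cdot,y)$ is a Stieltjes function. Hence $\Phi_n(\cdot,y)$ is HCM, and so is
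$$f_y^{*n}(x)\;=\;x^{a-2}\,\Phi_n(1/x,y).$$
Every elementary function is a translate $\rho(y+\cdot)$, with $y>0$, of another one of the same degree. Theorem A is therefore proved for elementary functions of degree greater than one.

For a general $\rho$ we use Lemma \ref{Approx} with $K=2$. For fixed $\eps$, the functions $f$ built on the elementary approximations of $\rho_\eps$ are bounded by a common multiple of $x^{a-1}$. Their convolution powers thus converge pointwise, by dominated convergence. We then let $\eps\downarrow0$ by monotone convergence. The limit $f^{*n}$ is positive and finite, because $f$ is positive, continuous on $(0,\infty)$ and integrable at zero. Hence it is HCM. \qed

\section{Proof of Theorem B}

We first give a criterion on the L\'evy measure.

\begin{Propo}
\label{Levy}
Let $a\ge1/2$ and let $\rho$ be non-increasing and {\em HCM}. Assume that $\nu(x)=x^{a-1}\cL\rho(x)$ satisfies
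$$\int_0^\infty(1\wedge x)\,\nu(x)\,dx<\infty\qquad\mbox{and}\qquad\int_0^\infty\nu(x)\,dx=\infty.$$
Then the driftless subordinator with L\'evy density $\nu$ is {\em HCM} at every time $t>0$.
\end{Propo}

\begin{proof}
The function $\nu_\eps(x)=x^{a-1}\cL\rho(x+\eps)$ corresponds to $e^{-\eps y}\rho(y)$ and satisfies the assumptions of Theorem A. It has a finite integral $\lambda_\eps$, and it increases to $\nu$ as $\eps\downarrow0$, so that $\lambda_\eps\to\infty$. The sum of $\lfloor t\lambda_\eps\rfloor$ independent variables with density $\nu_\eps/\lambda_\eps$ is HCM. Its Laplace transform is
$$\left(1-\frac1{\lambda_\eps}\int_0^\infty(1-e^{-zx})\,\nu_\eps(x)\,dx\right)^{\lfloor t\lambda_\eps\rfloor},$$
which tends to $\exp\big(-t\int_0^\infty(1-e^{-zx})\,\nu(x)\,dx\big)$. The limit law is non-degenerate, and it has no atom at zero since $\nu$ has infinite mass. Hence it is HCM.
\end{proof}

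We now prove Theorem B. The function $u$ is integrable at zero, and the L\'evy density of $X$ is $\nu(x)=x^{-1}\cL u(x)$, which has infinite mass. One has $\nu(x)=x^{a-1}\cL\rho(x)$ with
$$\rho(y)\;=\;\frac1{\Gamma(a)}\int_0^y(y-v)^{a-1}u(v)\,dv\;=\;\frac1{\Gamma(a)}\int_0^1(1-v)^{a-1}v^{-a}\,(yv)^au(yv)\,dv.$$
The first expression shows that $\rho$ is HCM, by Corollary \ref{Frac} (b). The second shows that $\rho$ is non-increasing. We conclude by Proposition \ref{Levy}. \qed

\begin{Rem}
For the stable density of index $\alpha\le1/2$ one can take $a=1-\alpha$. Then $\rho$ is constant, and the summands in the proof of Proposition \ref{Levy} are multiples of $\B'_{1-\alpha,\alpha}$. So the theorem of \cite{BS} is the limit of a statement which holds for every finite sum of these beta prime variables.
\end{Rem}

\section{Proof of Theorem C}

In this section $f=f_{a,b}$. Part (b) is Theorem A applied to a multiple of $\rho(y)=y^{a+b-1}e^{-y}$. For the other two parts we will use the following observation. For each $n$, the function $x^{1+b}f^{*n}(x)$ is bounded away from zero at infinity, and a concave function which is bounded below at $+\infty$ is non-decreasing. Hence
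\begin{equation}
\label{Slope}
\log f^{*n}(e^u)\mbox{ concave}\quad\Longrightarrow\quad x^{1+b}f^{*n}(x)\mbox{ non-decreasing}.
\end{equation}

\subsection{Two summands}

We start from the following formula of Ferreira and Simon, given at the beginning of Section 4 in \cite{FS}:
\begin{equation}
\label{FS}
f^{*2}(x)=\frac{C\,x^{2a-1}}{(x+1)^b(x+2)^{2a}}\;K\!\left(\frac{x^2}{(x+2)^2}\right),\qquad K(z)={}_2F_1(\tfrac12-b,a;a+\tfrac12;z),
\end{equation}
where $C>0$. For $b=1/2$ one has $K=1$, and $f^{*2}$ is HCM.

Let $b<1/2$. Euler's integral and the substitution $v=s/(s+t)$ show that $K(-1/s)$ is proportional to
$$\int_0^1v^{a-1}(1-v)^{-1/2}(1+v/s)^{b-1/2}dv\;=\;s^a\int_0^\infty t^{-1/2}(s+t)^{-a-b}(1+s+t)^{b-1/2}dt.$$
By Corollary \ref{Frac} (a), the function $x^aK(-x)$ is HCM and non-decreasing. Moreover $K(-x)$ is non-increasing, and $K$ is analytic and positive on $(-\infty,1)$. The Stieltjes function $-(\log K(-x))'$ therefore has no constant term, and its measure $U$ is carried by $[1,\infty)$ and has total mass $|U|\le a$. Thus $\log K(z)=-\int\log(1-z/\zeta)\,U(d\zeta)$ for $z<1$. Writing $\kappa=\zeta^{-1/2}\in(0,1]$, we deduce from \eqref{FS} that
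$$f^{*2}(x)=\frac{C\,x^{2a-1}}{(x+1)^b(x+2)^{2(a-|U|)}}\,\exp\left(-\int\log\big[(2+(1-\kappa)x)(2+(1+\kappa)x)\big]\,U(d\zeta)\right),$$
which is HCM.

Conversely, assume that $f^{*2}$ is HCM, and set $q=1+2/x$. By \eqref{FS}, the function $x^{1+b}f^{*2}(x)$ is proportional to $(q+1)^{-b}q^{-2a}K(q^{-2})$. By \eqref{Slope}, this is a non-increasing HCM function of $q-1$. Hence
$$\frac{b}{q+1}+\frac{2a}{q}+\frac{2K'(q^{-2})}{q^3K(q^{-2})}\;=\;\int\frac{V(d\kappa)}{q-\kappa}$$
for a positive measure $V$. There is no constant term and $V$ has compact support, because the left-hand side is holomorphic near infinity and vanishes there. The signed measure $V-b\delta_{-1}$ has an odd Cauchy transform, so that it is symmetric. It is non-negative away from $-1$, and hence also at $-1$ by symmetry. Its second moment is $2K'(0)=2a(1/2-b)/(a+1/2)$, and this forces $b\le1/2$. \qed

\subsection{Many summands}

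Assume that $f^{*n}$ is HCM for $n$ in an infinite set, along which all limits will be taken. We have to prove that $b\le1/2$ and $a+b\le1$.

The Laplace transform of $f$ is proportional to $L(z)=\Psi(a,1-b,z)$, see Formula 6.5.(2) in \cite{EMOT}. Let $m(z)=-L'(z)/L(z)$ be the mean of the tilted density proportional to $e^{-zx}f(x)$. The function $m$ is a decreasing bijection from $(0,\infty)$ onto an interval $J=(0,m(0+))$, and we denote its inverse by $z(x)$.

\medskip
\noindent\emph{Step 1: the function $xz(x)$ extends to a Stieltjes function $P$.} Set
$$P_n(x)\;=\;x\,(f^{*n})'(nx)/f^{*n}(nx).$$
By the HCM property and \eqref{Slope}, $P_n+(1+b)/n$ is a Stieltjes function. Let $S_n$ be a sum of $n$ variables with the tilted density. The variable $\log(S_n/n)$ has a log-concave density, whose logarithmic derivative at the point $\log x$ is $1+n(P_n(x)-zx)$. It converges in probability to $\log m(z)$. Hence, for $n$ large, this derivative is non-positive if $x>m(z)$ and non-negative if $x<m(z)$. Letting $z$ tend to $z(x)$ from either side, we get $P_n(x)\to xz(x)$ for every $x\in J$. A sequence of Stieltjes functions which is bounded at one point is a normal family on $\DD$, and the assertion follows.

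\medskip
\noindent\emph{Step 2: $b\le1/2$.} Since $P$ is a Stieltjes function, $xP(x)$ is non-decreasing. At $x=m(z)$ it equals $zm(z)^2$, which therefore does not tend to zero as $z\downarrow0$. If $b>1/2$, choose $\beta$ with $1/2<\beta<\min(b,1)$. The bound $te^{-zt}\le z^{\beta-1}t^\beta$ gives $m(z)=O(z^{\beta-1})$, a contradiction. Thus $b\le1/2$. In particular $J=(0,\infty)$ and $P(\infty)=\lim_{z\downarrow0}zm(z)=0$.

\medskip
\noindent\emph{Step 3: $a+b\le1$.} Suppose that $\kappa=a+b-1>0$. Kummer's equation $zL''+(1-b-z)L'=aL$ reads $zm'=zm(m+1)-(1-b)m-a$. In terms of $P$, this becomes
\begin{equation}
\label{ODE}
x\,P'D\;=\;P\,(D+x),\qquad\mbox{where}\quad D=(x+1)(P+b-1)-\kappa.
\end{equation}
By analytic continuation, \eqref{ODE} holds on $\DD$. Since $P$ is not constant, $\im P<0$ on $\HH$, and
$$T\;=\;-1+\frac{\kappa}{P+b-1}$$
maps $\HH$ into itself. Observe that $D=\kappa(x-T)/(T+1)$. At a fixed point of $T$ in $\HH$ we would have $D=0$, and then $xP=0$ by \eqref{ODE}, which is impossible. Moreover $T(\ii y)$ stays bounded as $y\to\infty$. By the Denjoy--Wolff and Julia--Carath\'eodory theorems (see Chapters 4 and 5 in \cite{Sh}), there are therefore $x_0\in\rl$ and $k\in(0,1]$ such that
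$$\frac{T(x)-x_0}{x-x_0}\to k\qquad\mbox{and}\qquad T'(x)\to k$$
as $x\to x_0$ non-tangentially.

Suppose first that $x_0\ne-1$. Then $P$, $P'$ and $D/(x-x_0)$ have the non-tangential limits
$$p_0=1-b+\frac{\kappa}{x_0+1},\qquad p_1=-\frac{\kappa k}{(x_0+1)^2}\neq0,\qquad d=\frac{\kappa(1-k)}{x_0+1},$$
and \eqref{ODE} gives $x_0p_0=0$. If $x_0=0$, then $p_0=a$ and $d\ge0$, whereas dividing \eqref{ODE} by $x$ gives $a(d+1)=0$. If $x_0\neq0$ and $p_0=0$, then $d=(b-1)(1-k)\le0$, whereas dividing \eqref{ODE} by $x-x_0$ gives $d=1$. Both cases are impossible.

Hence $x_0=-1$, and $P(x)\sim\kappa/(k(x+1))$ non-tangentially. The function $L$ is entire in $\log z$, and $\log z(x)=\log P(x)-\log x$ is holomorphic on $\DD$. So the identity $xL(z(x))+L'(z(x))=0$ extends from $(0,\infty)$ to $\DD$. Take $x=-1+\eps e^{\ii\pi/4}$ and let $\eps\downarrow0$. Then $|z(x)|\to\infty$ and $\arg z(x)\to-5\pi/4$. But $L(z)\sim z^{-a}$ and $L'(z)\sim-az^{-a-1}$ in closed subsectors of $\{|\arg z|<3\pi/2\}$, see Paragraph 6.13.1 in \cite{EMOT}. Thus $x=-L'(z(x))/L(z(x))\to0$, which contradicts $x\to-1$. \qed

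\begin{Rem}
\label{Sharp}
Theorem C shows that Theorem A is sharp in two respects. For $0<a<1/2$ and $\rho(y)=e^{-y}$, the function $f$ is proportional to $f_{a,1-a}$, and $f^{*2}$ is not HCM. For $a\in[1/2,1]$ and $\rho(y)=y^\eps e^{-y}$, with $\eps>0$ arbitrarily small, $f$ is proportional to $f_{a,1+\eps-a}$, and $f^{*n}$ is not HCM for $n$ large.
\end{Rem}

\section{Miscellaneous}
\label{Misc}

\subsection{Log-concavity of the logarithm}

A positive function $f$ is hyperbolically monotone (HM) if $\log f(e^u)$ is concave in $u$. For densities this is the multiplicative strong unimodality of \cite{CT}. For this weaker property, a condition on the slope is enough.

\begin{Propo}
\label{HM}
Let $f$ be {\em HM} and integrable at zero, with $x^{3/2}f(x)$ non-decreasing. Then $f^{*n}$ has the same properties for every $n\ge1$.
\end{Propo}

\begin{proof}
Set $\varphi_n(x)=x^{3/2}f^{*n}(x)$, and assume the assertion for $n-1$. By symmetry, $xf^{*n}(x)$ is $n$ times the convolution of $f^{*(n-1)}$ with $xf(x)$. Writing the integration variable as $x/(1+e^{-v})$, we get
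$$x^2f^{*n}(x)\;=\;n\int_\rl\varphi_{n-1}\!\left(\frac{x}{1+e^{-v}}\right)\varphi_1\!\left(\frac{x}{1+e^{v}}\right)e^{-v/2}\,dv.$$
The logarithms of the two arguments are concave in $(\log x,v)$, and $\varphi_1,\varphi_{n-1}$ are non-decreasing and HM. Hence the integrand is log-concave in $(\log x,v)$, and $f^{*n}$ is HM by Pr\'ekopa's theorem \cite{Pr}. Finally $\varphi_n$ is bounded away from zero at infinity because $\varphi_1$ is, so that it is non-decreasing as in \eqref{Slope}.
\end{proof}

\begin{Coro}
\label{HMbeta}
For every $a>0$, all convolution powers of $f_{a,b}$ are {\em HM} if and only if $b\le1/2$.
\end{Coro}

\begin{proof}
The if part is Proposition \ref{HM}. Assume that all the powers are HM, and let $S_n$ have density $f_{a,b}^{*n}$. If $b<1$, then $n^{-1/b}S_n$ converges in law to a positive $b$-stable variable. The latter is then HM, and $b\le1/2$ by \cite{S}. If $b\ge1$, then $S_n/c_n\to1$ in probability for suitable constants $c_n$. But by \eqref{Slope} the density $p_n$ of $\log S_n$ satisfies $1\ge\int_u^\infty p_n\ge p_n(u)/b$ for every $u$, which excludes this convergence.
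\end{proof}

\subsection{The remaining parameters}

Our method does not reach the case $a<1/2$. The obstacle is real, since the auxiliary densities $f_y$ of Section 3 then have a tail of index $1-a>1/2$. Nevertheless, Theorem C (a) and Corollary \ref{HMbeta} suggest the following statement, which we have not been able to prove.

\begin{Conj}
If $a<1/2$ and $b\le1/2$, then $f_{a,b}^{*n}$ is {\em HCM} for every $n\ge3$.
\end{Conj}

Together with Theorem C, it would mean that all convolution powers of $f_{a,b}$ are HCM exactly when $b\le1/2$ and $a+b\le1$. In the same direction, we do not know whether the assumption on $y^{1+a}u(y)$ can be removed from Theorem B.

\end{document}
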